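\documentclass[12pt,oneside]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\T{\mathbb T}\def\N{\mathbb N}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\RP{\mathbb{RP}^1}
\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cK{\mathcal K}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{Global rigidity and non-rigidity of smooth $\Z\ltimes\R^k$-actions on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be an expanding matrix and $r\geq2$. We show that every locally free $C^r$ action of $\Z\ltimes_B\R^{d-1}$ on a closed $d$-manifold is $C^r$-conjugate to an affine action on $\T^d$. For $d=2$ this removes the loss of regularity in a theorem of Dong and Shi. For the group $\Z\ltimes_\lambda\R$, we prove smooth rigidity in every dimension when the generator of $\Z$ is Anosov with one-dimensional stable bundle. Without hyperbolicity, rigidity of this group stops at dimension two: for every $d\geq3$ we construct real-analytic actions on $\T^d$ whose flow is minimal and which are not topologically conjugate to affine actions.
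\end{abstract}

\section{Introduction}

The aim of global rigidity is to list all actions of a given group on a given manifold, up to a smooth change of coordinates. Most of the known results concern higher rank abelian groups and lattices. Solvable groups are far more flexible, and few classifications exist for them. This paper studies how far one of these, due to Dong and Shi \cite{DS}, extends.

For $B\in{\rm GL}(k,\R)$ let $G_B=\Z\ltimes_B\R^k$, with product $(m,t)(n,s)=(m+n,t+B^ms)$. When $k=1$ and $B=\lambda>1$ we write $G_\lambda$. A $C^r$ action $\rho$ of $G_B$ on a manifold $M$ consists of a $C^r$ diffeomorphism $f=\rho(1,0)$ and a $C^r$ action $(t,x)\mapsto\phi_t(x)=\rho(0,t)x$ of $\R^k$ with
\begin{equation}\label{eq:rel}
f\circ\phi_t=\phi_{Bt}\circ f.
\end{equation}
It is \emph{locally free} if every map $t\mapsto\phi_t(x)$ is an immersion. It is \emph{affine} if $M=\T^d$, $f$ is affine and the $\phi_t$ are translations. The model for $G_\lambda$ is a toral automorphism together with the linear flow along an eigenvector with eigenvalue $\lambda$.

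Dong and Shi proved that a locally free $C^r$ action of $G_\lambda$ on $\T^2$, $r\ge2$, is $C^{r-\epsilon}$-conjugate to an affine action. Their proof uses Herman's theorem on circle diffeomorphisms, and they point to the lack of an analogue for pseudo-rotations as the obstacle in higher dimension. One can raise the dimension while keeping either the codimension of the orbits or the group. In the first case the answer is complete.

\begin{thmm}\label{th:A}
Let $M$ be a closed connected manifold of dimension $d\geq2$, let all eigenvalues of $B\in{\rm GL}(d-1,\R)$ have modulus larger than $1$, and let $2\le r\le\infty$. Then every locally free $C^r$ action of $G_B$ on $M$ is $C^r$-conjugate to an affine action on $\T^d$.
\end{thmm}

The case $d=2$ is the theorem of \cite{DS} with $\epsilon=0$. The regularity of the conjugacy is optimal, since an affine action can be conjugated by any $C^r$ diffeomorphism. The example in \cite{DS} shows that $C^{1+\alpha}$ regularity of the action is not enough on $\T^2$.

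Now keep the group $G_\lambda$. Our second result holds in every dimension, and it assumes neither closeness to an affine action nor anything about rotation vectors.

\begin{thmm}\label{th:B}
Let $\rho$ be a locally free $C^\infty$ action of $G_\lambda$ on a closed connected manifold of dimension $d$. If $f=\rho(1,0)$ is Anosov with one-dimensional stable bundle, then $\rho$ is $C^\infty$-conjugate to an affine action on $\T^d$.
\end{thmm}

Some hypothesis is needed when $d\ge3$, because an action on $\T^2$ can be multiplied by any diffeomorphism of $\T^{d-2}$. The natural way to exclude such products is to ask that the flow $\phi_t$ be minimal. This is automatic on $\T^2$, and it holds for every affine action with irreducible linear part. One might therefore expect all actions with minimal flow to be affine. This fails in every dimension above two.

\begin{thmm}\label{th:C}
Let $n\equiv2\pmod 4$ be sufficiently large, and let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=n^2+2$. For every $d\ge3$ there is a locally free real-analytic action of $G_\lambda$ on $\T^d$ whose flow is minimal and which is not topologically conjugate to any affine action.
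\end{thmm}

Let us compare with earlier work. Liu \cite{Liu} proved local rigidity for affine $G_\lambda$-actions on $\T^d$ under additional conditions. Wilkinson--Xue \cite{WX} and Hurtado--Xue \cite{HX} studied discrete abelian-by-cyclic groups. Above dimension two, the smooth conjugacies of \cite{WX} need closeness to a linear model and arithmetic conditions on rotation vectors. Closest to Theorem \ref{th:A}, besides \cite{DS}, is a theorem of Gu \cite{Gu}: a $C^{2+\epsilon}$ codimension one foliation of an Anosov diffeomorphism forces the transverse exponent to be constant. Theorem \ref{th:A} assumes no hyperbolicity of $f$. Closest to Theorem \ref{th:C} are the computer-assisted constructions by Koch \cite{Ko} and Koch--Koci\'c \cite{KK} of golden mean renormalization fixed points for ${\rm SL}(2,\R)$ skew products related to the almost Mathieu operator. They suggest our use of a self-similar cocycle.

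Here is an outline of the proofs. For Theorems \ref{th:A} and \ref{th:B} we cut an orbit into short pieces and blow them up by $f^n$. A disjointness estimate in the spirit of Denjoy then shows that a projective invariant vanishes, so Herman's theorem is not needed. The use of transverse projective structures follows Ghys \cite{Gh}. For Theorem \ref{th:B} we also show that the flow is polynomial in the normal forms of \cite{KS}. We then pass to a transitive group of limits, an idea from the work of Katok and Spatzier \cite{KSp}.

For Theorem \ref{th:C} we write down an exactly self-similar cocycle, equivalent to the critical almost Mathieu cocycle at energy zero. The self-similarity is an instance of the monodromization of Buslaev and Fedotov \cite{BF}. It is given by an integral of double sine functions which solves two dual difference equations, as in \cite{FT}. That the zero energy equation reduces to one of first order is known \cite{WZ,KMZ}. Minimality is then deduced from the self-similarity.

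Finally, we say what is left open. In Theorem \ref{th:C} the map $f_*$ on homology has the eigenvalue $1$. We do not know whether an action of $G_\lambda$ with minimal flow must be affine when $f_*$ is irreducible. We do not know this even for Anosov $f$ with $\dim E^s\ge2$, a case related to the conjecture of Flaminio and Katok \cite{FK}.

Throughout, $C$ denotes a positive constant that may change from line to line and does not depend on the number of iterates.

\section{Invariant foliation and the action on homology}

In this section and the next, $\rho$ is as in Theorem \ref{th:A}. Let $\tilde M$ be the universal cover, $\Gamma$ the deck group, and $F$ a lift of $f$. Let $A$ be the automorphism $\gamma\mapsto F\gamma F^{-1}$ of $\Gamma$.

\begin{lemma}\label{le:coord}
We have $\Gamma\cong\Z^d$. There are $C^r$ coordinates $(t,s)\in\R^{d-1}\times\R$ on $\tilde M$ in which $\phi_\tau(t,s)=(t+\tau,s)$,
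$$
\gamma(t,s)=(t+c_\gamma(s),g_\gamma(s)),\qquad F(t,s)=(Bt+\beta(s),g(s)),
$$
and $F$ fixes $p=(0,0)$. There are also a homeomorphism $\eta$ of $\R$ fixing $0$, an injective homomorphism $\ell:\Gamma\to\R$, and a number $\sigma$ with $0<|\sigma|<1$, such that
$$
\eta\circ g_\gamma=\eta+\ell(\gamma),\qquad \eta\circ g=\sigma\eta,\qquad \ell\circ A=\sigma\ell.
$$
\end{lemma}

\begin{proof}
By compactness, $\phi_t$ has no fixed point for small $t\neq0$. If $\phi_t$ fixes $x$, then $\phi_{B^{-n}t}$ fixes $f^{-n}(x)$, so $t=0$. Hence the orbits form a $C^r$ foliation by planes, which has no holonomy. By Novikov's theorem \cite{No}, a codimension one $C^2$ foliation without holonomy on a closed manifold lifts to a product foliation on the universal cover. So $\tilde M$ is a principal $\R^{d-1}$-bundle of class $C^r$ over a line. A section gives the coordinates, and the form of $F$ follows from \eqref{eq:rel}.

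The action $\gamma\mapsto g_\gamma$ is free because the leaves are simply connected. By H\"older's theorem $\Gamma$ is abelian and torsion free. Since $M$ is closed and aspherical, $\Gamma\cong\Z^d$. Let $e_1,\dots,e_d$ be a basis. The map $g_{e_2}$ induces a $C^2$ diffeomorphism of the circle $\R/g_{e_1}$ without periodic points. By Denjoy's theorem, some homeomorphism $\eta$ conjugates $g_{e_1}$ and $g_{e_2}$ to translations generating a dense group. Each $\eta g_\gamma\eta^{-1}$ commutes with this group and is therefore a translation.

The homeomorphism $\eta g\eta^{-1}$ normalizes a dense group of translations, so it is affine. Call its slope $\sigma$; then $\ell\circ A=\sigma\ell$. The measure $dt\,|d\eta|$ descends to a finite measure on $M$, which $f$ multiplies by $|\sigma\det B|$. Thus $|\sigma|=|\det B|^{-1}<1$. So $F$ preserves a leaf, and it has a fixed point there because $B-I$ is invertible. Move this point to the origin.
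\end{proof}

We identify $\Gamma$ with $\Z^d$ and extend $A$ and $\ell$ linearly to $\R^d$. Every $\gamma$ is joined to $0$ by a \emph{straight path}: a sequence of distinct lattice points, with steps in $\{\pm e_i\}$, that has at most $C|\gamma|$ steps and stays within a fixed distance of the segment $[0,\gamma]$.

\begin{lemma}\label{le:hyp}
All eigenvalues of $A$ on $\ker\ell$ have modulus larger than $1$.
\end{lemma}

\begin{proof}
Let $|\ell(\gamma)|\le1$. We first note that
\begin{equation}\label{eq:QI}
|c_\gamma(0)|\le C|\gamma|,\qquad |\gamma|\le C(1+|c_\gamma(0)|).
\end{equation}
The function $\ell$ is bounded along a straight path to $\gamma$. So $c_\gamma(0)$ is a sum of at most $C|\gamma|$ values of the functions $c_{\pm e_i}$ on a fixed compact interval, which gives the first inequality. For the second, join $p$ to $\gamma p$ by a bounded arc in $\{t=0\}$ followed by an orbit segment of length at most $C|c_\gamma(0)|$. Then use that $|\gamma|$ is comparable to the distance from $p$ to $\gamma p$.

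Now let $|\ell(\gamma)|\le|\sigma|^n$. The points $F^{-j}(\gamma p)$, $0\le j\le n$, lie in $\{|\eta(s)|\le1\}$, where $\beta$ is bounded. Hence the $t$-coordinate of $(A^{-n}\gamma)p=F^{-n}(\gamma p)$ is $B^{-n}c_\gamma(0)+O(1)$. By \eqref{eq:QI},
$$|A^{-n}\gamma|\le C\|B^{-n}\|\,|\gamma|+C.$$
Since $\ell(\Gamma)$ is dense, for fixed $n$ every point of $\ker\ell$ is within bounded distance of such a $\gamma$. Divide by $|\gamma|$ and let $|\gamma|\to\infty$. We get $\|A^{-n}|_{\ker\ell}\|\le C\|B^{-n}\|$, which tends to $0$.
\end{proof}

Thus $\R^d$ is the direct sum of $\ker\ell$ and an eigenline with eigenvalue $\sigma$. The next lemma is the main estimate.

\begin{lemma}\label{le:disj}
Fix $\gamma\in\Gamma$ and a nondegenerate compact interval $I$. For $n\ge0$ let $0=m_0,\dots,m_k=A^n\gamma$ be a straight path, and put $I_j=g_{m_j}(g^nI)$. Then all the $I_j$ lie in a compact interval independent of $n$, and
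$$
\sum_j|I_j|\le C,\qquad k\le C|\sigma|^{-n},\qquad \max_j|I_j|\to0\quad\text{as }n\to\infty.
$$
\end{lemma}

\begin{proof}
We have $\eta(I_j)=\ell(m_j)+\sigma^n\eta(I)$, and the $\ell(m_j)$ are uniformly bounded. This gives the compact interval and the last assertion. By Lemma \ref{le:hyp}, the components of the vectors $A^{-n}m_j$ in $\ker\ell$ are uniformly bounded. If $I_i$ meets $I_j$, then also $|\ell(A^{-n}(m_i-m_j))|\le|\eta(I)|$. So the lattice point $A^{-n}(m_i-m_j)$ lies in a finite set independent of $n$. Therefore the $I_j$ overlap with bounded multiplicity. Summing the lengths of the $I_j$, and then of the $\eta(I_j)$, gives the two bounds.
\end{proof}

\section{Smooth conjugacy in codimension one}

By Lemma \ref{le:disj}, the restriction of $g_{A^n\gamma}=g^ng_\gamma g^{-n}$ to $g^nI$ is a composition of $C^2$ maps from a finite set, applied on intervals of bounded total length. In particular it has bounded distortion, uniformly in $n$.

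\begin{lemma}\label{le:mult}
We have $|g'(0)|<1$.
\end{lemma}

\begin{proof}
The point $0$ attracts every orbit of $g$, so the only other possibility is $|g'(0)|=1$. Assume this holds. Take $\gamma$ with $g_\gamma(0)>0$ and put $x_i=g_\gamma^i(0)$. For even $n$ let $l_i$ be the length of $g^n[x_i,x_{i+1}]$. The map $g_{A^n\gamma}$ sends each of these intervals onto the next. By bounded distortion on $g^n[x_{-2},x_2]$, the ratios $l_1/l_0$ and $l_{-1}/l_{-2}$ are comparable, uniformly in $n$.

Choose an even $k$ with $g^k(x_2)\le x_1$. Then
$$1\le\frac{g^n(x_2)}{g^n(x_1)}\le\frac{g^n(x_2)}{g^k(g^nx_2)}\longrightarrow1,$$
so $l_1/l_0\to0$. The same argument to the left of $0$ gives $l_{-1}/l_{-2}\to\infty$. This is a contradiction.
\end{proof}

The series $u(s)=\sum_{n\ge0}\log\big(g'(g^ns)/g'(0)\big)$ now converges in $C^{r-1}$ on compact sets. Hence $s\mapsto\int_0^se^u$ is a $C^r$ diffeomorphism of $\R$ that linearizes $g$. From now on we use it as the coordinate $s$.

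\begin{proposition}\label{pr:transl}
Each $g_\gamma$ is a translation.
\end{proposition}

\begin{proof}
For an increasing $C^2$ diffeomorphism $v$ and $x\neq y$, let
$$
\Delta_v(x,y)=\log\frac{v'(x)v'(y)(y-x)^2}{(v(y)-v(x))^2}.
$$
Then $\Delta_{v\circ w}(x,y)=\Delta_v(wx,wy)+\Delta_w(x,y)$. Taylor's formula gives $\Delta_v(x,y)=o(|y-x|)$ uniformly on compact sets. Apply Lemma \ref{le:disj} with $I=[x,y]$. As $g$ is linear,
$$
|\Delta_{g_\gamma}(x,y)|=|\Delta_{g_{A^n\gamma}}(g^nx,g^ny)|\le o(1)\sum_j|I_j|\longrightarrow0.
$$
So $\Delta_{g_\gamma}\equiv0$. Integrating this identity in $y$ shows that $g_\gamma$ is a M\"obius map. It is a diffeomorphism of $\R$, hence affine. For $\gamma\ne0$ it has no fixed point, hence it is a translation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Proposition \ref{pr:transl}, $\eta$ is linear, and we may take $\eta(s)=s$. Replace $t$ by $t+\sum_{n\ge0}B^{-n-1}\beta(\sigma^ns)$; the series converges in $C^r$ on compact sets. In the new coordinates
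$$F(t,s)=(Bt,\sigma s),\qquad \gamma(t,s)=(t+c_\gamma(s),s+\ell(\gamma)).$$
Hence $c_{A^n\gamma}(\sigma^ns)=B^nc_\gamma(s)$. On the other hand, with the notation of Lemma \ref{le:disj},
$$c_{A^n\gamma}(s)=\sum_{j<k}c_{m_{j+1}-m_j}(s+\ell(m_j)).$$
So $|c_{A^n\gamma}'|\le Ck\le C|\sigma|^{-n}$ on $\sigma^nI$. For $s\in I$ we obtain
$$
|c_\gamma'(s)|\le|\sigma|^n\|B^{-n}\|\,|c'_{A^n\gamma}(\sigma^ns)|\le C\|B^{-n}\|\longrightarrow0.
$$
Thus $\Gamma$ acts on $\R^d$ as a lattice of translations, $F$ is linear, and the $\phi_\tau$ are translations.
\end{proof}

\section{Anosov actions of $G_\lambda$}

Let $\rho$ be as in Theorem \ref{th:B}, with splitting $E^s\oplus E^u$ and foliations $W^s,W^u$. By the theorem of Franks and Newhouse \cite{Fr,Ne}, there are a homeomorphism $h:M\to\T^d$ and a hyperbolic $A\in{\rm GL}(d,\Z)$ with $h\circ f=A\circ h$. The matrix $A$ has exactly one eigenvalue $\sigma$ inside the unit circle. Every nonconstant monic integer factor of its characteristic polynomial has constant term $\pm1$, and so has a root inside the unit circle. Hence $A$ is irreducible, and each of its eigenlines is dense in $\T^d$.

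Write $\sigma_n(x)=\|Df^n|_{E^s(x)}\|$, and fix $\kappa<1$ with $\sigma_n\le C\kappa^n$ and $\|Df^{-n}|_{E^u}\|\le C\kappa^n$. By \eqref{eq:rel}, $f^{-1}$ contracts the orbits of the flow, so $\phi_t$ preserves every unstable leaf.

Fix $t_0>0$ and $\epsilon>0$ small, with $d(y,\phi_\tau y)>2\epsilon$ for all $y\in M$ and $\tau\in[t_0/\lambda,t_0]$. Given $x\in M$, $t\in[0,t_0]$ and $n\ge0$, let $t_j=jt_0\lambda^{-n}$ range over the multiples of $t_0\lambda^{-n}$ in $[0,t]$. Put
$$x_j=\phi_{t_j}(x),\qquad \delta_j=\min(t_{j+1},t)-t_j.$$

\begin{lemma}\label{le:sum}
We have $\sum_j\sigma_n(x_j)\le C$.
\end{lemma}

\begin{proof}
For $i\ne j$ there is $0\le m\le n$ with $\lambda^m|t_i-t_j|\in[t_0/\lambda,t_0]$, and then $d(f^mx_i,f^mx_j)>2\epsilon$. So the sets
$$\{y:\ d(f^{-m}y,f^{n-m}x_j)\le\epsilon\ \text{ for }0\le m\le n\}$$
are pairwise disjoint. By the volume lemma for $f^{-1}$ \cite[Lemma 4.7]{Bo}, the $j$-th set has volume at least $C^{-1}\sigma_n(x_j)$.
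\end{proof}

\begin{proposition}\label{pr:top}
The flow preserves the foliation $W^s$. There is $v\ne0$ with $Av=\lambda v$ and $h\circ\phi_t=h+tv$.
\end{proposition}

\begin{proof}
The derivative $D\phi_t$ is block triangular for $E^s\oplus E^u$. Let $b(x,t):E^s(x)\to E^u(\phi_tx)$ be its off-diagonal block. From $\phi_{\delta_j}=f^{-n}\phi_{\lambda^n\delta_j}f^n$ and $\lambda^n\delta_j\le t_0$ we get $\|b(x_j,\delta_j)\|\le C\kappa^n\sigma_n(x_j)$. The diagonal blocks are bounded for times in $[0,t_0]$, so the chain rule and Lemma \ref{le:sum} give
$$
\|b(x,t)\|\le C\sum_j\|b(x_j,\delta_j)\|\le C\kappa^n\longrightarrow0.
$$
Thus $\phi_t$ preserves $E^s$, and hence $W^s$.

It follows that $h\phi_th^{-1}$ lifts to a flow $(u,s)\mapsto(a_t(u),s)$ on $E^u_A\oplus E^s_A$. Each $a_t$ commutes with the translations by the projection of $\Z^d$ to $E^u_A$, which is dense. So $a_t(u)=u+tv$ for some $v\ne0$, and \eqref{eq:rel} gives $Av=\lambda v$.
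\end{proof}

Let $\mu$ be the pullback of Lebesgue measure by $h$. It is invariant and ergodic both for $f$ and for the flow. We use the following normal forms.

\begin{theorem}[\cite{KL}, {\cite[Theorem 2.5]{KS}}]\label{th:NF}
\begin{enumerate}
\item There are $C^\infty$ diffeomorphisms $\cH^s_x:W^s(x)\to E^s(x)$ with $\cH^s_x(x)=0$ and $\cH^s_{fx}\circ f=Df\circ\cH^s_x$. They depend continuously on $x\in M$ in the $C^\infty$ topology on compact sets.
\item There is $D$ such that for every large $N$ the following holds. On a set of full $\mu$-measure made of whole unstable leaves, there is a measurable family of $C^N$ diffeomorphisms $\cH^u_x:W^u(x)\to E^u(x)$ with $\cH^u_x(x)=0$. The maps $\cH^u_{f^nx}\circ f^n\circ(\cH^u_x)^{-1}$, $n\in\Z$, and $\cH^u_y\circ(\cH^u_x)^{-1}$, $y\in W^u(x)$, are polynomials of degree at most $D$.
\end{enumerate}
\end{theorem}

For $*\in\{s,u\}$, put $G^*_{x,t}=\cH^*_{\phi_tx}\circ\phi_t\circ(\cH^*_x)^{-1}$.

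\begin{lemma}\label{le:poly}
If $N$ is large, then for almost every $x$ and every $t$, the maps $G^s_{x,t}$ and $G^u_{x,t}$ are polynomials of degree at most $D^3N$.
\end{lemma}

\begin{proof}
\emph{Stable leaves.} We may assume $t\in[0,t_0]$. Let $\mathcal S$ denote the Schwarzian derivative in arc length coordinates. We have $G^s_{x_j,\delta_j}=Df^{-n}\circ G^s_{f^nx_j,\lambda^n\delta_j}\circ Df^n$, so $|\mathcal SG^s_{x_j,\delta_j}|\le C\sigma_n(x_j)^2$ on any given bounded set. The chain rule and Lemma \ref{le:sum} give
$$|\mathcal SG^s_{x,t}|\le C\sum_j\sigma_n(x_j)^2\le C\kappa^n\longrightarrow0$$
on bounded sets. So $G^s_{x,t}$ is a M\"obius map. As it is a diffeomorphism between lines, it is affine.

\emph{Unstable leaves.} We drop the superscript $u$. Take $N$ with $\kappa^N\|Df\|<1$. Choose a set $\Lambda$ of positive measure such that the maps $\cH_y^{\pm1}$, $y\in\Lambda$, are uniformly bounded in $C^N$ on balls of a fixed radius. For almost every $x$, the point $y_n=f^{-n}x$ lies in $\Lambda$ for infinitely many $n$, and we use only these $n$. Put
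$$P_n=\cH_{y_n}f^{-n}\cH_x^{-1},\qquad G_n=\cH_{y_n}\phi_{t/\lambda^n}\cH_{y_n}^{-1}.$$
Then $\cH_x\phi_t\cH_x^{-1}=P_n^{-1}G_nP_n$. For large $n$ the $G_n$ are uniformly bounded in $C^N$ on a fixed ball. Let $Q_n$ be the Taylor polynomial of $G_n$ at $0$ of degree $N-1$.

A given compact set is mapped by $P_n$ into a ball of radius $C\kappa^n$, where $|G_n-Q_n|\le C\kappa^{nN}$. Applying $P_n^{-1}=\cH_xf^n\cH_{y_n}^{-1}$ enlarges this error by a factor at most $C\|Df\|^n$. So $P_n^{-1}Q_nP_n$ converges to $\cH_x\phi_t\cH_x^{-1}$ locally uniformly, and the limit is a polynomial of degree at most $D^2N$. Now compose with $\cH_{\phi_tx}\cH_x^{-1}$.
\end{proof}

\begin{lemma}\label{le:leaf}
For $*\in\{s,u\}$ and almost every $x$, the map $h$ is a $C^1$ diffeomorphism from $W^*(x)$ onto $h(x)+E^*_A$.
\end{lemma}

\begin{proof}
Trivialize $E^*$ measurably, and define homeomorphisms $\Theta_x:\R^{\dim E^*}\to E^*_A$ by
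$$h\circ(\cH^*_x)^{-1}=h(x)+\Theta_x.$$
Proposition \ref{pr:top} gives $G^*_{x,t}=\Theta_{\phi_tx}^{-1}\Theta_x$. Let $\Sigma$ be the support of the law of $\Theta_x$, in the space of homeomorphisms with the topology of locally uniform convergence. By ergodicity of the flow, for almost every $x$ the closure of $\{\Theta_{\phi_tx}:t\in\R\}$ contains $\Sigma$. Polynomials of bounded degree form a closed set, so by Lemma \ref{le:poly} the map $\Theta^{-1}\Theta_x$ is polynomial for every $\Theta\in\Sigma$.

For $w\in E^*_A$ let $\tau_w=h^{-1}(h(\cdot)+w)$. By Fubini's theorem, for almost every $x$ and almost every $w$, the point $y=\tau_w(x)$ has $\Theta_y\in\Sigma$. Then
$$\tau_w|_{W^*(x)}=(\cH^*_y)^{-1}\circ\Theta_y^{-1}\Theta_x\circ\cH^*_x$$
is $C^N$. The set of $w$ for which $\tau_w|_{W^*(x)}$ is $C^N$ has full measure and is closed under addition, so it is all of $E^*_A$.

A continuous action of a Lie group by $C^N$ diffeomorphisms is jointly $C^N$ \cite[Chapter V]{MZ}. Hence $w\mapsto\tau_w(x)=h^{-1}(h(x)+w)$ is a $C^N$ bijection onto $W^*(x)$. It is equivariant, so it has constant rank, and it is a diffeomorphism.
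\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We use the standard criterion \cite{HPS} that $E^s$, and hence $W^s$, is $C^1$ if for some $n$
\begin{equation}\label{eq:bunch}
\sup_x\ \|Df^n|_{E^s(x)}\|\cdot\|Df^n|_{E^u(x)}\|\cdot\|(Df^n|_{E^u(x)})^{-1}\|<1.
\end{equation}
The same criterion for $f^{-1}$ holds automatically, since $\dim E^s=1$. So $W^u$ is $C^1$.

Let $(H^u,H^s):\tilde M\to E^u_A\oplus E^s_A$ be a lift of $h$. Choose a lifted stable leaf as in Lemma \ref{le:leaf}. Every unstable leaf crosses it exactly once, and $H^s$ is constant on unstable leaves. Hence $H^s$ is a $C^1$ submersion. Its differential descends to $M$ and satisfies $f^*dH^s=\sigma\,dH^s$. This gives $\sigma_n\le C|\sigma|^n$.

By Lemma \ref{le:leaf}, $\mu$ has absolutely continuous conditional measures on unstable leaves. So the measure of maximal entropy is the SRB measure. Two H\"older potentials with the same equilibrium state are cohomologous up to a constant \cite{Bo}. Therefore $\log|\det Df|_{E^u}|$ is cohomologous to $h_{\rm top}(f)=-\log|\sigma|$. All singular values of $Df^n|_{E^u}$ are bounded below, so
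$$\|Df^n|_{E^u}\|\le C|\det Df^n|_{E^u}|\le C|\sigma|^{-n}.$$
The left side of \eqref{eq:bunch} is thus at most $C\kappa^n$, and $W^s$ is $C^1$. Arguing as for $H^s$, we find that $H^u$ is a $C^1$ submersion. So $h$ is a $C^1$ diffeomorphism, and in particular $M$ is diffeomorphic to $\T^d$.

By Kalinin, Sadovskaya and Wang \cite[Theorem 1.1]{KSW}, a $C^1$ conjugacy between a $C^\infty$ diffeomorphism of $\T^d$ and an irreducible hyperbolic automorphism is a $C^\infty$ diffeomorphism. Together with Proposition \ref{pr:top}, this proves the theorem.
\end{proof}

\section{Minimal non-affine actions on $\T^d$}

We now prove Theorem \ref{th:C}. Let $n\equiv2\pmod4$ be positive, and define the irrational number $\alpha\in(0,1)$ by $\alpha^{-1}=\alpha+n$. Then $\lambda=\alpha^{-2}$. Put $b=\sqrt\alpha$. The construction rests on one special function.

\begin{proposition}\label{pr:psi}
There is a nonzero even entire function $\psi$, real on $\R$, with $|\psi(x)|\le Ce^{C|x|^2}$, such that
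\begin{equation}\label{eq:psi}
\psi(x+\beta)-\psi(x-\beta)=2\sin(\pi\beta x)\,\psi(x)\qquad\text{for }\beta=b\text{ and }\beta=b^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $a=(b+b^{-1})/4$ and $\Pi=\{jb+kb^{-1}:j,k\in\Z_{\ge0}\}$. We recall the double sine function $S_2$ with periods $b,b^{-1}$; see \cite{KuK,Ru}. It is meromorphic, with zeros $-\Pi$ and poles $4a+\Pi$. It satisfies
$$S_2(z)=2\sin(\pi\beta z)\,S_2(z+\beta)\quad(\beta=b^{\pm1}),\qquad S_2(z)S_2(4a-z)=1,$$
and for $0<\Re z<4a$,
$$\log S_2(z)=\int_0^\infty\Big(\frac{\sinh((2z-4a)t)}{2\sinh(bt)\sinh(t/b)}-\frac{z-2a}{t}\Big)\frac{dt}t.$$

Put $\chi(y)=S_2(3a+y)S_2(3a-y)=S_2(y+3a)/S_2(y+a)$. This function is even, its poles lie in $\pm(a+\Pi)$, and for $\beta=b^{\pm1}$
\begin{equation}\label{eq:chi}
\Omega(y):=\cos(\pi\beta(y+a))\,\chi(y+\tfrac\beta2)=\cos(\pi\beta(y-a))\,\chi(y-\tfrac\beta2).
\end{equation}
For $|\Re y|\le b/2<a$, the integral formula gives
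$$
\Big|\log\frac{\chi(y)}{\chi(0)}\Big|\le\int_0^\infty\frac{|\cosh(2yt)-1|\,\sinh(2at)}{t\sinh(bt)\sinh(t/b)}\,dt\le C(1+|y|).
$$
On $|\Im y|\ge1$ the ratio of the two cosines in \eqref{eq:chi} is bounded above and below. Hence $|\chi(y)|\le Ce^{C|y|}$ there.

Let $\mathcal L$ be the line $e^{-i\pi/4}\R$, and define
$$
K(x,y)=e^{-i\pi(y^2-2xy+x^2/2)},\qquad\psi(x)=\int_{\mathcal L}K(x,y)\chi(y)\,dy.
$$
On $\mathcal L$ we have $e^{-i\pi y^2}=e^{-\pi|y|^2}$. So $\psi$ is entire and even, and it has the stated growth. It is nonzero because $\xi\mapsto e^{-\pi\xi^2/2}\psi(e^{i\pi/4}\xi)$ is the Fourier transform of a nonzero integrable function.

All poles of $\Omega$ are real. Suppose that one lies at $y\in[-\beta/2,\beta/2]$. The two expressions in \eqref{eq:chi} give $y+\beta/2\in a+\Pi$ and $\beta/2-y\in a+\Pi$. Then $\beta\in2a+\Pi$, which is impossible as $b$ and $b^{-1}$ are rationally independent. Therefore $K\Omega$ has the same integral over $\mathcal L-\beta/2$ and over $\mathcal L+\beta/2$. Use the first expression for $\Omega$ on the first line and the second on the second. With $\vartheta=\pi\beta(a-\beta/2)=\pi(1-\beta^2)/4$, we get
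$$
\int_{\mathcal L}\Big[K(x,y-\tfrac\beta2)\cos(\pi\beta y+\vartheta)-K(x,y+\tfrac\beta2)\cos(\pi\beta y-\vartheta)\Big]\chi(y)\,dy=0.
$$
We have
\begin{align*}
K(x,y\mp\tfrac\beta2)&=e^{\pm i\pi\beta(y-x)-i\pi\beta^2/4}K(x,y),\\
K(x\pm\beta,y)&=e^{\pm i\pi\beta(2y-x)-i\pi\beta^2/2}K(x,y).
\end{align*}
Expanding the cosines shows that the bracket equals
$$\tfrac12e^{i\pi/4}\big[K(x+\beta,y)-K(x-\beta,y)-2\sin(\pi\beta x)K(x,y)\big].$$
This proves \eqref{eq:psi}. These equations have real coefficients, so we may replace $\psi$ by a nonzero one of $\psi(x)+\overline{\psi(\bar x)}$ and $i(\psi(x)-\overline{\psi(\bar x)})$.
\end{proof}

Put $c_\pm=(b^{-1}\pm b)/2$ and $V(\theta)=2\cos\pi(\theta+\alpha/2)$. Define
$$
L(\theta)=\begin{pmatrix}V(\theta)&1\\1&0\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q(\theta)=\begin{pmatrix}\psi(b\theta-c_-)&\psi(b\theta+c_+)\\-\psi(b\theta-c_+)&\psi(b\theta+c_-)\end{pmatrix}.
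$$

\begin{lemma}\label{le:Q}
We have
\begin{equation}\label{eq:Q}
Q(\theta+1)=-L(\alpha\theta)Q(\theta)D,\qquad Q(\theta+\alpha^{-1})L(\theta)=DQ(\theta).
\end{equation}
After multiplying $\psi$ by a real constant, $\det Q\equiv1$, and $R:=Q(0)$ is a rotation.
\end{lemma}

\begin{proof}
Let $x=b\theta$, and note that $c_+-c_-=b$ and $c_++c_-=b^{-1}$. The first identity is \eqref{eq:psi} for $\beta=b$ at the points $x+c_+$ and $x-c_-$, where $2\sin(\pi b\,\cdot)$ takes the values $V(\alpha\theta)$ and $-V(\alpha\theta)$. The second is \eqref{eq:psi} for $\beta=b^{-1}$ at the points $x+c_+$ and $x+c_-$. There $2\sin(\pi b^{-1}\cdot)$ takes the values $-V(\theta)$ and $V(\theta)$, because $\alpha^{-1}=\alpha+n$ and $n/2$ is odd.

By \eqref{eq:Q}, $\det Q$ has the periods $1$ and $\alpha^{-1}$, so it is constant. Since $\psi$ is even,
$$Q(0)=\begin{pmatrix}\psi(c_-)&\psi(c_+)\\-\psi(c_+)&\psi(c_-)\end{pmatrix}.$$
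If this matrix were zero, $Q$ would vanish on the dense set $\Z+\alpha^{-1}\Z$, and $\psi$ would be zero. So it is a positive multiple of a rotation.
\end{proof}

We now build the action. Fix $\omega\in\R^{d-3}$, to be chosen later. Real matrices $P$ of determinant $\pm1$ act on $Z_d=\RP\times\T^{d-3}$ by
$$P\cdot([\zeta],w)=\Big([P\zeta],\ w+\omega\log\frac{|P\zeta|}{|\zeta|}\Big),$$
and $-I$ acts trivially. Define real-analytic diffeomorphisms of $Y_d=\R\times Z_d$ by
$$
S(\theta,z)=(\theta+\alpha,L(\theta)z),\quad T(\theta,z)=(\theta+1,Dz),\quad\Phi(\theta,z)=(\alpha\theta,Q(\theta)z).
$$
Since $L(\theta+1)D=-DL(\theta)$, the maps $S$ and $T$ commute and generate a group $\Gamma\cong\Z^2$. As $n$ is even, \eqref{eq:Q} says that
\begin{equation}\label{eq:self}
\Phi T\Phi^{-1}=S,\qquad\Phi(T^nS)\Phi^{-1}=T.
\end{equation}
So $\Phi$ normalizes $\Gamma$ and its subgroup $\Gamma'=\langle S^2,T^2\rangle$.

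Let $\tau:\Gamma\to\R$ be the homomorphism with $\tau(T)=1$ and $\tau(S)=-\alpha^{-1}$. By \eqref{eq:self}, $\tau(\Phi\gamma\Phi^{-1})=-\alpha^{-1}\tau(\gamma)$. Let $\Gamma'$ act on $\R\times Y_d$ by $\gamma(u,y)=(u+\tau(\gamma),\gamma y)$, and let $M_d$ be the quotient. The maps
$$
\phi_t(u,y)=(u+t,y),\qquad f(u,y)=(\lambda u,\Phi^2y)
$$
descend to a locally free real-analytic action of $G_\lambda$ on $M_d$.

The function $u-\theta$ is invariant under $T^2$, and $S^2$ shifts it by a nonzero constant. Hence $M_d$ is the mapping torus of the map
$$(\theta,z)\mapsto(\theta+2\alpha,L(\theta+\alpha)L(\theta)z)\quad\text{of}\quad(\R/2\Z)\times Z_d\cong\T^{d-1}.$$
Scaling $V$ to zero shows that this map is isotopic to the identity. So $M_d$ is diffeomorphic to $\T^d$, and by the Morrey--Grauert theorem the diffeomorphism can be taken real-analytic. The flow is minimal if and only if $\Gamma'$ acts minimally on $Y_d$. To prove this we need the behaviour of $Q$ for large $n$. Let $L_\infty=\left(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\right)$, and let $R_\infty$ be the rotation by $-3\pi/8$.

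\begin{lemma}\label{le:limit}
As $n\to\infty$, the functions $Q$ are uniformly bounded on compact subsets of $\mathbb C$, and $R\to R_\infty$ modulo $\pm I$.
\end{lemma}

\begin{proof}
Since $\psi$ is even and real, for $t\in\R$ we have
$$1=\det Q(it/b)=|\psi(c_++it)|^2+|\psi(c_-+it)|^2.$$
Hence $|\psi|\le1$ on the lines $\Re x=\pm c_+$. By the Phragm\'en--Lindel\"of principle, the same holds between them. So the entries of the first column of $Q$ are bounded by $1$ on $0\le\Re\theta\le1$, and those of the second on $-1\le\Re\theta\le0$. Also $L(\alpha\theta)\to L_\infty$ locally uniformly. The first identity in \eqref{eq:Q}, applied to each column, now gives the uniform bound.

Let $\xi$ be a limit of the second column along a subsequence. It is entire, it is bounded on $-1\le\Re\theta\le0$, and $\xi(\theta+1)=L_\infty\xi(\theta)$. The eigenvalues of $L_\infty$ are $\varrho=1+\sqrt2$ and $-1/\varrho$. If $\xi_-$ is the component of $\xi$ along the second eigenvector, then $\varrho^\theta\xi_-(\theta)$ is entire, bounded and antiperiodic. So it vanishes. Thus the unit vector $\xi(0)$ is an eigenvector for $\varrho$, that is, $\xi(0)=\pm(\cos\frac\pi8,\sin\frac\pi8)$. This is the second column of $\pm R_\infty$.
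\end{proof}

Since $R$ is orthogonal, $R^{-j-1}Q(\alpha^j\theta)R^j=I+O(\alpha^j|\theta|)$. So the limit
$$
E(\theta)=\lim_{k\to\infty}R^{-k}Q(\alpha^{k-1}\theta)\cdots Q(\alpha\theta)Q(\theta)\in{\rm SL}(2,\R)
$$
exists locally uniformly and satisfies $E(\alpha\theta)Q(\theta)=RE(\theta)$. By Lemma \ref{le:limit} and Cauchy's estimate, $\|E(\theta)-I\|\le C|\theta|$ for $|\theta|\le1$, with $C$ independent of $n$. From now on we use $E(\theta)z$ as the fibre coordinate. Then
$$\Phi(\theta,z)=(\alpha\theta,Rz).$$
On the fibre over $\theta=0$, the maps $S$ and $S^2$ are given by the matrices
\begin{equation}\label{eq:m}
m_1=E(\alpha)L(0)\to L_\infty,\qquad m_2=E(2\alpha)L(\alpha)L(0)\to L_\infty^2\qquad(n\to\infty).
\end{equation}
We also fix a sequence $k_i\to\infty$ with $R^{k_i}\to I$.

\begin{proposition}\label{pr:min}
For large $n$, the group $\Gamma'$ acts minimally on $Y_3=\R\times\RP$.
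\end{proposition}

\begin{proof}
Let $\cK$ be the family of nonempty closed $\Gamma'$-invariant subsets of $Y_3$. It is invariant under $\Gamma$ and $\Phi^{\pm1}$. The group $\Gamma'$ acts on the base by a dense group of translations, and the fibre is compact. So each $K\in\cK$ has a nonempty fibre $K_0$ over $0$, and $K=Y_3$ if $K_0=\RP$. Let $\cC$ be the family of closed sets $Z\subset\RP$ that contain $K_0$ for some $K\in\cK$. We must show that $\cC=\{\RP\}$.

\begin{claim}\label{cl:1}
If $Z\in\cC$, then $R^{\pm1}Z\in\cC$, $m_1^{-1}Z\in\cC$, and $Z\cap m_2^{-1}Z\neq\emptyset$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $K_0\subset Z$. The first assertion follows from $(\Phi^{\pm1}K)_0=R^{\pm1}K_0$. Let $K'$ be the set of accumulation points of sequences $y_i\in\Phi^{-k_i}K$. It is closed and $\Gamma'$-invariant. It is nonempty because every $\Phi^{-k_i}K$ meets the fibre over $0$. If $y_i\to(\theta,z)$ along a subsequence, then $\Phi^{k_i}y_i\to(0,z)$, so $z\in K_0$. Thus $K'\subset\R\times Z$. It follows that $(S^{-1}K')_0\subset m_1^{-1}Z$. Since $S^2K'=K'$, also $K'_0\subset Z\cap m_2^{-1}Z$.
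\end{proof}

Fix a closed arc $J\subset\RP$ with nonempty interior such that $J\cap L_\infty^{-2}J=\emptyset$.

\begin{claim}\label{cl:2}
For large $n$, every proper closed subset of $\RP$ is mapped into $J$ by some product of the matrices $R$, $R^{-1}$ and $m_1^{-1}$.
\end{claim}

\begin{proof}[Proof of the Claim]
We first consider products of $R_\infty^{\pm1}$ and $L_\infty^{-1}$. Computing in an orthonormal eigenbasis of $L_\infty$, we find that $L_\infty^{-1}R_\infty L_\infty^{-1}R_\infty^{-1}$ has determinant $1$ and trace
$$6\cos^2\tfrac{3\pi}8-2\sin^2\tfrac{3\pi}8=2-2\sqrt2.$$
This number lies in $(-2,2)$ and its Galois conjugate does not. So the matrix is elliptic of infinite order. The closure of our semigroup therefore contains a maximal compact subgroup of ${\rm PSL}(2,\R)$. It also contains the hyperbolic element $L_\infty^{-2}$, and hence all of ${\rm PSL}(2,\R)$.

By compactness there are $\delta>0$ and finitely many words with two properties:
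\begin{itemize}
\item on each closed arc of length $\delta$, one of the words has derivative of modulus larger than $2$;
\item the interior of each arc of length $\delta$ is mapped by one of the words onto a set containing the closure of $\RP\setminus J$.
\end{itemize}
These properties are open. By Lemma \ref{le:limit} and \eqref{eq:m}, for large $n$ they hold for the same words in $R^{\pm1}$ and $m_1^{-1}$. Now take an arc in the complement of the given closed set. Expand it by the first property until it contains an arc of length $\delta$, and then apply the second.
\end{proof}

If $\cC$ contained a proper subset of $\RP$, the two claims would give $J\in\cC$, and then $J\cap m_2^{-1}J\ne\emptyset$. For large $n$ this contradicts \eqref{eq:m} and the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
Fix a large $n$. By \eqref{eq:m}, $m_2$ has a real eigenvalue $\nu>1$, with eigendirection $z_0\in\RP$. Choose $\omega$ so that $1,\omega_1\log\nu,\dots,\omega_{d-3}\log\nu$ are rationally independent.

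\emph{Minimality.} We follow Furstenberg's argument for group extensions. Let $K$ be a minimal set for $\Gamma'$ in $Y_d=Y_3\times\T^{d-3}$; one exists because $Y_d/\langle T^2\rangle$ is compact. By Proposition \ref{pr:min}, $K$ projects onto $Y_3$. The translations of $\T^{d-3}$ commute with the action. So the fibres of $K$ over $Y_3$ are cosets of the closed subgroup of translations that preserve $K$.

Suppose that this subgroup is proper, and let $j\in\Z^{d-3}\setminus\{0\}$ annihilate it. Setting $U(y)=e^{2\pi ij\cdot w}$ for $(y,w)\in K$ defines a function on $Y_3$, which is continuous because its graph is closed. The sets $\Phi^{-k}K$ are also $\Gamma'$-invariant, and $R$ acts trivially on the coordinate $w$. Their invariance under $S^2$, at the point $(0,z_0)$, reads
$$
U(2\alpha^{k+1},R^kz_0)=e^{2\pi i(j\cdot\omega)\log\nu}\,U(0,R^kz_0).
$$
Letting $k=k_i\to\infty$ gives $(j\cdot\omega)\log\nu\in\Z$, contrary to the choice of $\omega$. Hence $K=Y_d$, and the flow on $M_d$ is minimal.

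\emph{No affine model.} Suppose that the action is topologically conjugate to an affine one, with linear part $A$ and flow $x\mapsto x+tv$. Then $Av=\lambda v$, and by minimality the coordinates of $v$ are rationally independent. The integer matrix $A^2-(n^2+2)A+I$ kills $v$, so it is zero. In particular $1$ is not an eigenvalue of $A$.

On the other hand, $\pi_1(Z_d)\cong\Z^{d-2}$ injects into $\pi_1(M_d)$. The map $f$ acts trivially on this subgroup, since it acts on the fibres $Z_d$ through the connected group ${\rm SL}(2,\R)$. So $1$ is an eigenvalue of $f_*$, which is conjugate to $A$. This contradiction completes the proof.
\end{proof}

\end{document}
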